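# Inflation: a selection rule amongst all gravity theories built from the Riemann tensor and a scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saha and Sanyal compared five modified theories of gravity with inflationary data and found that the scalar-tensor theory fits best. We consider every analytic Lagrangian $L(\phi,R_{abcd})$ with a canonical scalar field, and determine when its cosmological perturbations are ghost-free and causal. Suppose these properties hold near a stable vacuum. We prove that every history ending in that vacuum has, throughout inflation, the background equations and linear perturbations of a scalar-tensor theory $F(\phi,R)$. No slow-roll approximation is used.

## 1. Introduction

An early phase of accelerated expansion explains why the universe is flat and homogeneous, and supplies the seeds of structure. At such energies the Einstein–Hilbert action may need modification, and many higher-curvature actions have been proposed. Saha and Sanyal [1] sought a rule to select among them. They computed the spectral index $n_s$ and the tensor-to-scalar ratio $r$ for four higher-order theories and one scalar-tensor theory, and found that the last fits best. Such a ranking depends on the chosen couplings and on the data. The preferred value of $n_s$ has since moved [2], and Gauss–Bonnet couplings can be reconstructed to fit it [3]. We look for a rule that depends on neither.

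For a general function of the Riemann tensor, the linear spectrum is known on maximally symmetric backgrounds [4, 5]. On Robertson–Walker backgrounds, the results known to us concern special families. Ghost and speed conditions for Gauss–Bonnet couplings were given in [6]. The closest work is that of De Felice and Suyama [7], who obtained the scalar dispersion relations of $f(\phi,R,\mathcal G)$ gravity and found a generic $k^4$ term. Tsujikawa [8] excluded stable deceleration when a nonlinear function of $\mathcal G$ is added to Einstein gravity. For theories with second-order Friedmann equations, Moreno and Murcia [9] studied the scalar modes. Ghosts of such theories on anisotropic backgrounds were found in [10] and, for whole classes of Lagrangians, by Pastor-Marcos [11].

Here we treat all Lagrangians $L(\phi,R_{abcd})$, including parity-odd ones, and all helicities. Theorem 1 gives the conditions for ghost freedom and causality on a single background. Theorem 2 shows that, near a stable vacuum, they leave only scalar-tensor dynamics. Both are derived in section 2. We borrow the expansion about a time-dependent background from the effective theory of inflation [12], and the Paley–Wiener form of causality from [13]. In section 3 we apply the results to the five theories of [1], and in section 4 we conclude.

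## 2. Inflation in a general modified theory of gravity

We consider

$$S=\int d^4x\sqrt{-g}\,\Big[L(\phi,R_{abcd})-\tfrac12\phi_{,\mu}\phi^{,\mu}\Big],\tag{1}$$

where $L$ includes the potential. It is real-analytic on a convex domain and invariant under proper Lorentz transformations. Backgrounds are spatially flat, have $H=\dot a/a>0$, and are analytic in $t$. We write $\mathcal G=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}$, and $\simeq$ denotes equality up to total derivatives in the action.

### 2.1 Field equations and classical solutions

In an orthonormal frame the twenty components of the curvature are

$$-R_{0i0j}=A\delta_{ij}+e_{ij},\quad \tfrac14\epsilon_{ikl}\epsilon_{jmn}R_{klmn}=B\delta_{ij}+s_{ij},\quad \tfrac12\epsilon_{jkl}R_{0ikl}=b_{ij}+\epsilon_{ijk}w_k,\tag{2}$$

with $e,s,b$ symmetric and traceless. On the background only $A=\ddot a/a$ and $B=H^2$ are nonzero, and $R=6(A+B)$, $\mathcal G=24AB$, $A-B=\dot H$.

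Let $\ell(X)$, with $X=(\phi,A,B)$, be the restriction of $L$ to such curvatures. Subscripts on $\ell$ denote derivatives. Define $f(X)$ and $\xi(X)$ by

$$\ell_A=6f+24B\xi,\qquad \ell_B=6f+24A\xi.\tag{3}$$

At $A=B$ the curvature is Lorentz invariant, so the curvature gradient of $L$ is proportional to that of $R$, and $\ell_A=\ell_B$. Hence $f$ and $\xi$ are analytic there too.

Freeze $f$ and $\xi$ at a background point and consider $L-fR-\xi\mathcal G$. Its curvature gradient vanishes, by (3) and rotational invariance. Its Hessian splits into blocks of spin 0, 1 and 2. For $A\ne B$ the spin-1 direction $w_k$ is tangent to the orbit of the boosts. The function is constant on that orbit and its gradient vanishes, so the spin-1 block is zero. By continuity this also holds at $A=B$. Therefore, to second order in perturbations,

$$L=fR+\xi\mathcal G+\Lambda+\ell_\phi\chi+\tfrac12M(\delta X,\delta X)+Q,\tag{4}$$

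$$Q=q_{ee}e^2+2q_{es}\,e\!\cdot\! s+q_{ss}s^2+q_{bb}b^2+2q_{eb}\,e\!\cdot\! b+2q_{sb}\,s\!\cdot\! b.\tag{5}$$

Here $\chi=\delta\phi$, and all coefficients are background functions of $t$, with $\Lambda=\ell-fR-\xi\mathcal G$. The matrix $M$ is the Hessian of $\ell$, except that $M_{AB}=\ell_{AB}-24\xi$.

Two linear forms in $\delta X$ will be central:

$$\theta=\tfrac16M(\partial_A,\cdot)=df+4B\,d\xi,\qquad \eta=\tfrac16M(\partial_B,\cdot)=df+4A\,d\xi.\tag{6}$$

Their $\phi$-components are denoted $\theta_\phi$ and $\eta_\phi$. Note that $\eta-\theta=4\dot H\,d\xi$.

Let $N$, $N^i$, $\gamma_{ij}$ and $K_{ij}$ be the lapse, shift, spatial metric and extrinsic curvature. For $f$ and $\xi$ depending only on $t$, the standard boundary terms [14] give

$$\sqrt{-g}(fR+\xi\mathcal G)\simeq\sqrt\gamma\Big[Nf\big({}^3\!R+K_{ij}K^{ij}-K^2\big)-2\dot fK-8\dot\xi\big(\det K^i{}_j-{}^3G_{ij}K^{ij}\big)\Big].\tag{7}$$

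Put $v=\theta(\dot X)=\dot f+4H^2\dot\xi$ and $\mathcal V=A\ell_A-\ell$. The background equations are

$$\ddot\phi+3H\dot\phi=\ell_\phi,\tag{8}$$

$$6Hv=\tfrac12\dot\phi^2+\mathcal V,\tag{9}$$

$$\dot v-Hv=-\tfrac12\dot\phi^2-2f\dot H.\tag{10}$$

The last follows from the first two. We also define

$$P=f+4H\dot\xi,\qquad W=f+4\ddot\xi,\qquad \Theta=2HP+v.\tag{11}$$

A background is called *regular* if $\Theta\not\equiv0$. In Einstein gravity $\Theta=M_P^2H$.

### 2.2 Ghost-free and causal perturbations

We impose two conditions.

**(G)** The tensor modes obey equations of second order in time, with a kinetic coefficient that is positive for all real wave numbers, including zero. At least one scalar mode propagates.

**(C)** The retarded Green functions of the perturbations exist and are supported in the future light cone of the metric.

We use (C) in a weak form. After multiplication by a power of the spatial Laplacian, each gauge-fixed variable below is a local gauge-invariant field, which can be sourced and measured. We require (C) only for these fields. As usual, their Green functions are distributions in $\mathbf x$ depending smoothly on $t\ge t'$, plus contact terms in $t-t'$.

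Take $\mathbf k=(0,0,k)$ and $p=k/a$. The two signs of $k$ cover the two helicities. The Paley–Wiener–Schwartz theorem [15] states that the Fourier transform of a distribution supported in a ball of radius $\tau$ is entire and bounded by a polynomial times $e^{\tau|\mathrm{Im}\,\mathbf k|}$. This has two consequences.

**(C1)** Contact and equal-time kernels are supported at a point, so they are polynomials in $k$ and $1/k$. In particular, if such a kernel is the inverse of a polynomial, that polynomial is a monomial.

**(C2)** For complex $|k|\ge1$, the evolution operator is bounded by a power of $|k|$ times $\exp\big(|\mathrm{Im}\,k|\int dt/a\big)$.

To apply (C2) with time-dependent coefficients we use a standard argument of Lax–Mizohata type. Suppose that, along a complex ray and after rescaling the variables by powers of $k$,

$$\dot Y=|k|^\nu\,[Z(t)+o(1)]\,Y,\tag{12}$$

with $Z$ continuous and the error uniform in $t$. Let $\rho$ be the largest real part of an eigenvalue of $Z(t_0)$. Split $Y=(Y_1,Y_2)$ into the generalized eigenspaces with real part equal to $\rho$ and below $\rho$, in a basis where the nilpotent parts are small. For small $\varepsilon>0$, $t$ close to $t_0$ and $|k|$ large,

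$$\frac{d}{dt}\big(|Y_1|^2-|Y_2|^2\big)\ge2(\rho-\varepsilon)|k|^\nu\big(|Y_1|^2-|Y_2|^2\big).$$

Some solution therefore grows at least at the rate $(\rho-\varepsilon)|k|^\nu$. Choosing the ray suitably, we see that (C2) excludes frequencies $\omega\propto k^\nu$ with $\nu>1$. For $\omega^2=c^2p^2$, real $k$ gives $c^2\ge0$ and imaginary $k$ gives $c^2\le1$.

### 2.3 Vector and tensor modes

Let $\sigma$ be the amplitude of the traceless part of $K^i{}_j$. For vector modes we choose flat slices. For tensor modes we write $\gamma_{ij}=a^2(e^{2z})_{ij}$, so that $\sigma=\dot z$. With a suitable orientation, the Gauss, Codazzi and Ricci equations give

$$\begin{aligned}
\text{vector:}&\quad e=\dot\sigma+2H\sigma,&&s=-H\sigma,&&b=\tfrac12p\sigma,\\
\text{tensor:}&\quad e=\dot\sigma+2H\sigma,&&s=-H\sigma-p^2z,&&b=p\sigma.
\end{aligned}\tag{13}$$

Writing the quadratic action as $\int a^3\mathcal L$, equations (4) and (7) yield

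$$\mathcal L_V=P\sigma^2+Q,\qquad \mathcal L_T=P\dot z^2-Wp^2z^2+Q.\tag{14}$$

If $q_{ee}\ne0$, then $\mathcal L_T$ is nondegenerate in $\ddot z$ and has an Ostrogradsky ghost. So (G) requires $q_{ee}=0$. Integration by parts now gives $\mathcal L_V\simeq P_V\sigma^2$ and $\mathcal L_T\simeq P_T\dot z^2-W_Tz^2$, where

$$\begin{aligned}
P_V&=P_0+\tfrac12P_1p+\tfrac14q_{bb}p^2,\\
P_T&=P_0+P_1p+(q_{bb}+2q_{es})p^2,\\
W_T&=W_0p^2-\dot q_{sb}p^3-q_{ss}p^4,
\end{aligned}\tag{15}$$

and

$$\begin{aligned}
P_0&=P+a^{-3}\partial_t(a^3Hq_{es})+H^2(q_{ss}-4q_{es}),\\
P_1&=2H(q_{eb}-q_{sb})-\dot q_{eb},\\
W_0&=W+a^{-1}\partial_t\big[a(\dot q_{es}-Hq_{es}+Hq_{ss})\big].
\end{aligned}$$

Thus $q_{ee}=0$, whose necessity was noted in [11], is also sufficient for the tensor equations to be of second order in time.

Condition (G) gives $P_0>0$. The remaining coefficients are then removed in three steps.

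1. The vector response is a contact term proportional to $1/P_V$. By (C1), $P_1=q_{bb}=0$.
2. A tensor source makes $\dot z$ jump by an amount proportional to $1/P_T$. By (C1), $q_{es}=0$.
3. A $p^3$ or $p^4$ term in $W_T$ gives (12) with $\nu=3/2$ or $\nu=2$. By (C2), $\dot q_{sb}=q_{ss}=0$.

Altogether,

$$q_{ee}=q_{es}=q_{ss}=q_{bb}=0,\qquad \dot q_{sb}=0,\qquad \dot q_{eb}=2H(q_{eb}-q_{sb}).\tag{16}$$

Scalar modes have $b=0$, so $Q$ now drops out of the entire quadratic action. We are left with the familiar Gauss–Bonnet tensor sector [6], in which

$$P>0,\qquad 0\le c_T^2=\frac WP\le1,\qquad P(c_T^2-1)=4a\frac{d}{dt}\Big(\frac{\dot\xi}{a}\Big).\tag{17}$$

In particular, $\dot\xi/a$ never increases. Regularity has not been used so far.

### 2.4 Scalar modes

Choose flat slices and put $N=1+n$ and $\kappa=\delta K=-3Hn-\partial_iN^i$. The Raychaudhuri and Gauss equations give

$$3\,\delta A=\dot\kappa+2H\kappa+(p^2-3\dot H)n,\qquad 3\,\delta B=2H\kappa.\tag{18}$$

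For one Fourier mode, $K^i{}_j$ has eigenvalues $(H-\partial_iN^i,H,H)/N$. Inserting these in (7) and using (8), we obtain

$$\mathcal L_S=6H^2Pn^2+2\Theta n\kappa+\tfrac12(\dot\chi-\dot\phi n)^2-\tfrac12p^2\chi^2+(\ddot\phi n-\dot\phi\kappa)\chi+\tfrac12M(\delta X,\delta X).\tag{19}$$

Each analytic coefficient either vanishes identically or has isolated zeros. We work away from isolated zeros and extend the resulting identities by continuity.

**Case-A: $M_{AA}\not\equiv0$.** Define $m=M_{AB}/M_{AA}$, and define $D$ and $D'$ by

$$\eta=m\theta+\tfrac16(D\,\delta B+D'\chi).$$

Complete the square in $\delta A$ and make $\theta$ an independent variable. This replaces $\frac12M$ by

$$6\theta(\delta A+m\,\delta B)+\tfrac12D\,\delta B^2+D'\chi\,\delta B,$$

plus a $k$-independent quadratic form in $\theta$ and $\chi$. Introducing $\pi=\dot\chi-\dot\phi n$ and eliminating $n$, we find

$$\mathcal L_S=2\theta\dot\kappa+\pi\dot\chi-\frac{\big[2(p^2-3\dot H)\theta+2\Theta\kappa-\dot\phi\pi+\ddot\phi\chi\big]^2}{24H^2P}-\tfrac12\pi^2-\tfrac12p^2\chi^2+\tfrac29DH^2\kappa^2+\dots\tag{20}$$

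The omitted terms are $k$-independent, quadratic in $(\theta,\chi,\kappa)$, and contain no $\kappa^2$.

For $Y=(k^2\theta,\kappa,k\chi,\pi)$, the equations have the form (12) with $\nu=2$. Only the first two rows of $Z$ are nonzero. Their $2\times2$ diagonal block is traceless and gives

$$\omega^2=-\frac{D\,p^4}{27P}.\tag{21}$$

For $f(\phi,R,\mathcal G)$ this reproduces eq. (33) of [7]. By (C2), $D=0$.

Now $\kappa$ is a Lagrange multiplier in (19), and it imposes

$$\Theta n=\dot\theta+H\theta-2H\eta+\tfrac12\dot\phi\chi.\tag{22}$$

Substitute this and integrate $p^2\theta\dot\theta$ by parts. Up to $k$-independent terms with at most one time derivative, $\mathcal L_S=\mathsf K(\dot\theta,\dot\chi)-p^2\mathsf G(\theta,\chi)$. With $u=\theta/\Theta$, the two quadratic forms are

$$\begin{aligned}
\mathsf K&=\tfrac12(\chi-\dot\phi u)^2+6H^2Pu^2,\\
\mathsf G&=\tfrac12(\chi-\dot\phi u)^2+4Hu\eta-\big(\dot\Theta+H\Theta+\tfrac12\dot\phi^2\big)u^2.
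\end{aligned}\tag{23}$$

By (10) and (11), the coefficient $\dot\Theta+H\Theta+\frac12\dot\phi^2$ equals $2H^2W+4H\eta(\dot X)$. Define

$$\hat\chi=\chi-\dot\phi u,\qquad \hat\theta=\theta-vu=2HPu,\qquad \hat\eta=\eta-\eta(\dot X)u.$$

Then

$$2\mathsf K=\hat\chi^2+\frac{3\hat\theta^2}{P},\qquad 2\mathsf G=\hat\chi^2+\frac{4\hat\theta\hat\eta-c_T^2\hat\theta^2}{P},\qquad \hat\eta=m\hat\theta+\tfrac16D'\hat\chi.\tag{24}$$

The squared speeds are the eigenvalues of $\mathsf G$ relative to $\mathsf K$, so (C2) requires $0\le\mathsf G\le\mathsf K$. The difference $\mathsf G-\mathsf K$ contains the term $D'\hat\theta\hat\chi/3P$ but no $\hat\chi^2$ term, so it is indefinite unless $D'=0$. Hence $\eta=m\theta$, and the squared speeds are $1$ and $(4m-c_T^2)/3$.

**Case-B: $M_{AA}\equiv0$.** Here $\theta=\theta_1\kappa+\theta_\phi\chi$, with $\theta_1=HM_{AB}/9$. Also $\Theta=2HP+3\dot H\theta_1+\theta_\phi\dot\phi$. Integrate $2\theta\dot\kappa$ by parts and let $a^3\Pi$ be the momentum of $\chi$. Then

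$$\begin{aligned}
\mathcal L_S={}&\Pi\dot\chi+6H^2Pn^2+n\,\mathcal C-\tfrac12(\Pi+2\theta_\phi\kappa)^2-\tfrac12p^2\chi^2+c_0\kappa^2+\dots,\\
\mathcal C={}&2(2HP+\theta_1p^2)\kappa+2\theta_\phi p^2\chi-\dot\phi\Pi+(\ddot\phi-6\dot H\theta_\phi)\chi.
\end{aligned}\tag{25}$$

The dots are $k$-independent multiples of $\kappa\chi$ and $\chi^2$. The coefficient $c_0$ is independent of $k$, and equals $\frac29H^2M_{BB}$ when $\theta_1\equiv0$.

After $n$ is eliminated, $\kappa$ is auxiliary. Its contact response is proportional to $1/\Delta$, where

$$\Delta=\frac{(2HP+\theta_1p^2)^2}{6H^2P}+2\theta_\phi^2-c_0.\tag{26}$$

If $\theta_1\ne0$, then $\Delta$ contains both $p^2$ and $p^4$, contrary to (C1). So $M_{AB}=0$.

Moreover $\Delta\not\equiv0$. Otherwise $\kappa$ would either constrain the only canonical pair, so that no scalar mode propagates, or drop out and have no Green function. Three possibilities remain.

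- *$\theta_\phi M_{BB}\ne0$.* The leading Hamiltonian is a quadratic form in $(p^2\chi,\Pi,\kappa)$, namely
$$\frac{\mathcal C_0^2}{24H^2P}+\tfrac12(\Pi+2\theta_\phi\kappa)^2-\tfrac29H^2M_{BB}\kappa^2,\qquad \mathcal C_0=4HP\kappa+2\theta_\phi p^2\chi-\dot\phi\Pi.$$
It is a sum of three independent squares with nonzero coefficients, so it stays nondegenerate when $\kappa$ is eliminated. For $Y=(k^2\chi,\Pi)$ we obtain (12) with $\nu=2$ and nonzero eigenvalues. This is excluded by (C2).

- *$M_{BB}=0$.* Then $\kappa$ is a multiplier in (19) and imposes (22). The forms (24) apply, with $\hat\theta=\theta_\phi\hat\chi$ and $\hat\eta=\eta_\phi\hat\chi$.

- *$\theta_\phi=0$ and $M_{BB}\ne0$.* Eliminating $n$ and $\kappa$ leaves the Hamiltonian $\frac12c^2\Pi^2+\frac12p^2\chi^2$ plus lower-order terms, with $c^2=1-\dot\phi^2M_{BB}/(54P\Delta)$.

In every surviving case $\theta$ and $\eta$ are linearly dependent. We have proved the first half of the following statement.

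**Theorem 1.** *On a regular background, (G) and (C) imply (16), (17) and $\theta\wedge\eta=0$. Apart from isolated times, the background is of one of the following types, and the listed squared scalar speeds lie in $[0,1]$.*

| Type | Condition | Squared scalar speeds |
|---|---|---|
| I | $M_{AA}\ne0$ | $1$ and $(4m-c_T^2)/3$ |
| II | $M_{AA}=M_{AB}=M_{BB}=0$ | $\dfrac{P+\theta_\phi(4\eta_\phi-c_T^2\theta_\phi)}{P+3\theta_\phi^2}$ |
| III | $\theta=0$, $M_{BB}\ne0$, $\Delta\ne0$ | $1-\dfrac{\dot\phi^2M_{BB}}{54P\Delta}$ |

*Conversely, these conditions imply (G) and (C) on any interval where the type is fixed, $\Theta\ne0$, and all the speeds, including $c_T$, are nonzero.*

For the converse, the reduced equations are wave equations with local coefficients, positive kinetic form and $0<\mathsf G\le\mathsf K$. The usual energy estimate confines their solutions to the light cone. The eliminated variables are local expressions in the propagating fields and the sources.

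### 2.5 Graceful exit and the selection rule

A graceful exit ends in small oscillations about a vacuum. By a *stable vacuum* we mean a solution with constant $\phi=\phi_0$ and $H=H_0\ge0$ at which

$$f>0,\qquad H_0^2\ell_{AA}<3f,\qquad \mu^2\equiv-\frac{f\ell_{\phi\phi}+12H_0^2\theta_\phi^2}{f+3\theta_\phi^2}>\frac94H_0^2.\tag{27}$$

For flat space this only says that Newton's constant is positive and that the potential has a nondegenerate minimum. A solution is *near the vacuum* while $|\phi-\phi_0|$, $|\dot\phi|$, $|H-H_0|$, $|\dot H|$ and $|v|$ are all below a fixed, arbitrarily small bound.

**Theorem 2.** *Let (1) have a stable vacuum, and let all expanding solutions satisfy (G) and (C) while they are near it. Then $\xi$ is a constant $\xi_0$, and $\ell=F(\phi,R)+\xi_0\mathcal G$ for some function $F$. Every solution that comes near the vacuum has, at all times, the background equations and the quadratic action of the theory $L=F(\phi,R)$.*

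*Conversely, $F(\phi,R)$ is ghost-free and causal wherever $F_R>0$ and either $F_{RR}\ne0$ or $F$ is linear in $R$.*

The main step is to show that $\xi$ is constant. There are two cases.

**Case-A: $\ell_{AA}$ is not identically zero.** At the vacuum, (27) gives

$$\mathcal V=0,\qquad \mathcal V_A+\mathcal V_B=2H_0^2\ell_{AA}-6f<0.$$

Arbitrarily near it there is therefore an open set $\Omega$ of points $X$ with $A>B>0$, $\mathcal V<0$ and $\ell_{AA}\ne0$.

Start a solution at any point of $\Omega$, with $H=\sqrt B$ and $\dot\phi=\sqrt{-2\mathcal V}$. It exists, because (9) can be solved for $\dot A$ when $H\ell_{AA}\ne0$. Initially $v=0$ and $\Theta=2HP>0$, so Theorem 1 applies, with type I.

Evaluating $\eta=m\theta$ on $\dot X$ gives $4\dot H\dot\xi=(m-1)v$. Initially, then, $\dot\xi=0$ and $f=P>0$. Differentiating once and using (10), we find at that instant

$$c_T^2-1=(1-m)\Big(2+\frac{\dot\phi^2}{2f\dot H}\Big).\tag{28}$$

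Since $\dot H>0$, the tensor bound $c_T^2\le1$ requires $m\ge1$. The scalar bound requires $4m\le3+c_T^2\le4$. Hence $m=1$ and $\eta=\theta$, so $d\xi=0$ throughout $\Omega$. By analyticity $\xi$ is constant.

**Case-B: $\ell_{AA}$ is identically zero.** Write $\ell=A\ell_1(\phi,B)+\ell_0(\phi,B)$. The difference $\ell_A-\ell_B$ is linear in $A$ and vanishes at $A=B$. It follows that

$$24\xi=\partial_B\ell_1,\qquad 6\theta=(\partial_\phi\ell_1)\,d\phi,\qquad v=\theta_\phi\dot\phi.$$

Equations (8) and (10) can be solved for $\ddot\phi$ and $\dot H$ near the vacuum, where their determinant is $2(f+3\theta_\phi^2)>0$. Together with (9), they linearize to

$$\ddot\chi+3H_0\dot\chi+\mu^2\chi=0.$$

Equation (9) also gives $H-H_0=O(|\chi|+|\dot\chi|)$. By (27), every sufficiently small nontrivial solution therefore has two consecutive turning points $t_1<t_2$ of $\phi$.

These solutions keep expanding. This is clear for $H_0>0$. For $H_0=0$, putting $H=0$ in (9) would force $\chi=\dot\chi=0$. They are regular, since $\Theta=2HP>0$ at a turning point. They also fill an open set of the $(\phi,B)$ plane: $\mathcal V_B=-6f<0$ at the vacuum, and (9) has real roots $\dot\phi$ wherever $\mathcal V<0$.

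Since $v$ vanishes at $t_1$ and $t_2$, equation (10) gives

$$\int_{t_1}^{t_2}\Big(\tfrac12\dot\phi^2+2f\dot H\Big)\frac{dt}{a}=0.$$

So $\dot H\not\equiv0$ on each solution. The condition $\theta\wedge\eta=0$ reads $\dot H\,\theta_\phi\,\xi_B=0$. Thus $\theta_\phi\xi_B$ vanishes on an open set, and one of the two factors vanishes identically.

- If $\xi_B\equiv0$, then $\xi=\xi(\phi)$.
- If $\theta_\phi\equiv0$, then $\xi=\xi(B)$, and (10) gives $4f\dot H=-\dot\phi^2$.

In both cases $\dot\xi=0$ at $t_1$ and at $t_2$. By (17), $\dot\xi/a$ never increases, so $\dot\xi=0$ on all of $[t_1,t_2]$. The argument of $\xi$ varies strictly on this interval. Hence $\xi$ is constant, again by analyticity.

**Completion of the proof.** With $\xi=\xi_0$, equation (3) shows that $\ell-24\xi_0AB$ depends only on $\phi$ and $A+B$. This defines $F$. The expansions (4) of $L$ and of $F+\xi_0\mathcal G$ then differ only by $Q$.

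On a solution near the vacuum, $Q$ obeys (16). These relations are analytic in $t$, so they hold along the whole solution, including its inflationary phase. Hence $Q$ drops out. The term $\xi_0\mathcal G$ is topological.

For the converse, $F(\phi,R)$ is conformally equivalent to Einstein gravity with one or two scalar fields having a positive kinetic matrix [16]. All its modes have positive kinetic energy and travel on the light cone. ∎

The conclusion cannot be strengthened to $L=F+\xi_0\mathcal G$. A term cubic in the Weyl tensor, for example, changes neither the background nor the quadratic action.

## 3. The five theories compared

We now apply the general formulas to the actions of [1], keeping their couplings and potentials arbitrary. A prime denotes $d/d\phi$, and we assume $P>0$, since otherwise (G) already fails.

**Case-1: $\alpha(\phi)R+\beta(\phi)R^2+\gamma(\phi)\mathcal G$, with $\beta\ne0$.** Here $Q=0$, $\xi=\gamma$, $m=1$, $D=0$ and $D'=24\dot H\gamma'$. Equation (24) gives

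$$c_\pm^2=1+\frac{1-c_T^2}{6}\pm\sqrt{\frac{(1-c_T^2)^2}{36}+\frac{64\dot H^2\gamma'^2}{3P}}.\tag{29}$$

One mode is superluminal whenever $\dot H\gamma'\ne0$. This is implicit in eq. (37) of [7], with which (29) agrees. On the de Sitter solutions used in [1], either a tensor mode or a scalar mode is superluminal unless $\ddot\gamma=H\dot\gamma$.

**Case-2: the same, plus $\beta_2(\phi)(R_{ab}R^{ab}-R^2/3)$.** The new term is $\frac12\beta_2(C^2-\mathcal G)$, where $C$ is the Weyl tensor. It gives $q_{ee}=\beta_2$, so the theory has a ghost wherever $\beta_2\ne0$.

**Case-3: $R/16\pi G+\xi(\phi)(\mathcal G+\beta R^2)$.** This is a special instance of Case-1. It is superluminal whenever $\beta\xi\xi'\dot H\ne0$.

**Case-4: $\alpha(\phi)(R-2\Lambda)+\beta(\phi)\mathcal G+\gamma\mathcal G^2$, with $\gamma\ne0$.** Here $m=A/B$, $D=0$ and $D'=-6\alpha'\dot H/H^2$. One mode is superluminal whenever $\alpha'\dot H\ne0$. Setting $\hat\chi=0$ in (24) also gives

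$$3c_-^2+c_T^2\le\frac{4\ddot a}{aH^2}.$$

As soon as the expansion decelerates, either a scalar mode or a tensor mode has a gradient instability. The theory thus has no stable exit. For constant $\alpha$ this is Tsujikawa's result [8].

**Case-5: $f(\phi)R$, with $f>0$ and a positive kinetic term.** This is of the form $F(\phi,R)$, so it satisfies (G) and (C). It still does so after adding the $R^2$ term suggested at the end of [1], as long as $F_R>0$.

## 4. Concluding remarks

The preference for scalar-tensor gravity found in [1] has a counterpart that holds for all analytic Lagrangians $L(\phi,R_{abcd})$, without choosing potentials or couplings. Suppose inflation ends in a stable vacuum, near which the perturbations are ghost-free and causal. Then $n_s$, $r$ and every other observable of linear theory are those of some $F(\phi,R)$ model.

Two further families are covered by the same rule. A nonconstant analytic coupling $\xi(\phi)\mathcal G$ added to Einstein gravity is incompatible with these hypotheses, however well it fits the data. So is every theory of the class [9], with a canonical inflaton, whose Friedmann equation differs from Einstein's.

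The theorems treat (1) as an exact classical theory, and causality refers to the light cone of its metric. If (1) is instead a truncated effective theory, a ghost above the cutoff or a tiny excess speed need not be a pathology [17], and other criteria apply [18]. We have not considered derivatives of the curvature, derivative couplings of $\phi$, torsion or non-metricity. The rule fixes the form of the theory, while the function $F$ remains to be determined by observation.
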